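\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Effective bounds via numerical connectedness]
{Effective bounds on singular surfaces via numerical connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14F17, 14G17, 14J17}
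\keywords{positive characteristic, normal surface, Fujita conjecture,
numerical connectedness, Noether's formula}

\begin{document}

\begin{abstract}
Using numerical connectedness and Noether's formula, we give a short proof of
Witaszek's theorem that $4mK_X+14mA$ is base point free and $13mK_X+45mA$ is very
ample, where $A$ is an ample Cartier divisor on a klt surface $X$ in characteristic
$p>5$ and $mK_X$ is Cartier. The proof yields smaller constants, and it applies in
every characteristic to all normal projective surfaces with $mK_X$ Cartier.
\end{abstract}

\maketitle

\section{Introduction}

To place polarized varieties in bounded families, one needs to turn an ample divisor
$A$ into a very ample one in a controlled way. Fujita's conjecture proposes a recipe.
For a smooth surface $X$ it asserts that $K_X+3A$ is base point free and that $K_X+4A$
is very ample. Reider \cite{Reider} deduced this in characteristic zero from
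Bogomolov's instability theorem.

In positive characteristic, Reider's method was carried over to a large class of
surfaces by Shepherd-Barron \cite{SB}. Di Cerbo and Fanelli \cite{DCF} treated the
remaining smooth surfaces by allowing divisors of the form $aK_X+bA$. Taking $a>1$
cannot be avoided: Gu, Zhang and Zhang \cite{GZZ} showed that no fixed $b$ makes
$K_X+bA$ base point free on all smooth surfaces. For singular surfaces, Witaszek
obtained the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Wit}}] \label{theorem:witaszek}
Let $A$ be an ample Cartier divisor on a projective klt surface $X$ over an
algebraically closed field of characteristic $p>5$, and let $m\geq 1$ be an integer
for which $mK_X$ is Cartier. Then $4mK_X+14mA$ is base point free and $13mK_X+45mA$ is
very ample.
\end{theorem}

His proof first confines the base locus to the singular points. That step uses the
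Reider-type results of \cite{SB,DCF}, and through them the classification of surfaces.
The singular points are then handled by Hara's theorem that they are $F$-pure
\cite{Hara}, together with the construction of $F$-pure centers of Cascini, Tanaka and
Xu \cite{CTX}. Very ampleness comes from an extension of a theorem of Keeler
\cite{Keeler} to $F$-pure varieties.

We know of no other proof of Theorem \ref{theorem:witaszek}, although there are several
later results nearby. Enokizono \cite{Eno} proved vanishing and Reider-type theorems
for $K_X+D$ on normal surfaces, assuming that $\dim|D|$ is large compared with the
Frobenius-nilpotent part of $H^1(X,\mcO_X)$. The Reider-type theorems of Larsen and
Tenie \cite{LT} for normal surfaces, and of Ye and Zhu \cite{YZ} for smooth ones,
involve a correction term in Bogomolov's inequality which depends on the surface.
Murayama \cite{Mur} used Seshadri constants and the Frobenius map to show, without
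classification, that $5K_X+17A$ is base point free when $X$ is smooth.

Here we give a direct proof of Theorem \ref{theorem:witaszek}. It uses no Frobenius
singularities, no vector bundles of higher rank, and no classification of surfaces or
of singularities. Smooth and singular points are treated by one and the same argument,
and the outcome is a stronger statement.

\begin{theorem} \label{theorem:main}
Let $X$ be a normal projective surface over an algebraically closed field of any
characteristic, and let $m\geq 1$ be an integer for which $mK_X$ is Cartier. Let $A$ be
an ample Cartier divisor, $N$ a nef Cartier divisor, and $r\geq 4$ a multiple of $m$.
Then
\begin{itemize}
\item $r(K_X+3A)+N$ is base point free, and
\item $(2r+m)(K_X+3A)+2A+N$ is very ample.
\end{itemize}
\end{theorem}

For $r=4m$ and $N=0$, these divisors are $4mK_X+12mA$ and $9mK_X+(27m+2)A$.

The proof has three steps. First, on the minimal resolution $\pi\colon Y\to X$ we write
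$r(K_Y+3\pi^*A)+\pi^*N=K_Y+D$. We check that the members of $|D|$ are $2$-connected
and, using Noether's formula, that $h^0(D)\geq h^1(\mcO_Y)+4$. By linear algebra, these
two facts give a vanishing theorem on the blow-up of $Y$ at any point. Second, we push
the \emph{vanishing} down to $X$. Pushing down the sections of $K_Y+D$ would not be
enough, as they all vanish at the non-canonical points of $X$. But the vanishing of
$H^1$ passes from an ideal of finite colength to every larger ideal, so these points
need no separate treatment. Third, Mumford regularity gives very ampleness.

Several of the ideas are borrowed. The use of the nef divisor $K_Y+3\pi^*A$ is from
\cite{Wit}. The connectedness method is that of Ramanujam \cite{Ram} and Bombieri
\cite{Bom}. The closest earlier work in method is Enokizono's: the principle that a
lower bound on $h^0(D)$ restores vanishing in characteristic $p$ is established in a
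much more general form in \cite[Theorem 1.1]{Eno}, where the idea is traced to Fujita
and Mumford. The last step is a standard device (cf.\ \cite[Example 1.8.22]{Laz},
\cite{Keeler} and \cite{Wit}). Our contribution is the count of sections in
Proposition \ref{proposition:count} and the descent in
Proposition \ref{proposition:descent}. We prove what we need from these sources, and
quote only textbook results.

Section 2 recalls those results and proves the vanishing criterion. Section 3 contains
the proofs of Theorems \ref{theorem:main} and \ref{theorem:witaszek}. Section 4, which
is not needed for them, lowers the constants for surfaces not of general type and
recovers the more technical \cite[Theorem 4.1]{Wit}.

\section{Preliminaries}

The base field is algebraically closed, of arbitrary characteristic, and all points are
closed. For a smooth projective surface $S$ we put $q(S)=h^1(\mcO_S)$ and
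$p_g(S)=h^0(K_S)$. We freely use the Riemann--Roch theorem, Serre duality, the Hodge
index theorem, and the fact that two nef divisors have non-negative intersection
number.

Let $\pi\colon Y\to X$ be the minimal resolution of a normal projective surface. The
intersection form is negative definite on exceptional divisors, and
$K_Y\cdot\Gamma\geq 0$ for every exceptional curve $\Gamma$. Consequently, if $K_X$ is
$\mbQ$-Cartier, then
\[
K_Y+\Delta=\pi^*K_X
\]
for an effective exceptional $\mbQ$-divisor $\Delta$ (see
\cite[Lemmas 3.40 and 3.41]{KM}).

We rely on three further classical theorems, each valid in every characteristic.

\begin{theorem}[{Cone theorem, \cite[Theorem 1.24]{KM}}] \label{theorem:cone}
On a smooth projective surface $S$ there are countably many integral curves $\Gamma_i$
with $-3\leq K_S\cdot\Gamma_i<0$ such that
\[
\NE(S)=\NE(S)_{K_S\geq 0}+\sum_i\mbR_{\geq 0}[\Gamma_i].
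\]
\end{theorem}

\begin{theorem}[{Noether's formula, \cite[Introduction]{BM}, \cite[Chapter 5]{Bad}}]
\label{theorem:noether}
Let $S$ be a smooth projective surface with $\ell$-adic Betti numbers $b_i$. Then
\[
12\big(1-q(S)+p_g(S)\big)=K_S^2+2-2b_1+b_2,
\]
and $b_1=2\dim\Pic^0(S)\leq 2q(S)$. In particular,
\begin{equation} \label{equation:noether}
K_S^2+8q(S)\leq 10+12p_g(S).
\end{equation}
\end{theorem}

\begin{theorem}[{Mumford regularity, \cite[Lecture 14]{Mum}, \cite[Theorem 1.8.5]{Laz}}]
\label{theorem:regularity}
Let $B$ be an ample and base point free Cartier divisor on a projective surface $X$. A
coherent sheaf $\mcF$ with $H^1(X,\mcF(-B))=H^2(X,\mcF(-2B))=0$ is globally generated.
\end{theorem}

\subsection{Connectedness and vanishing}

In this subsection $S$ is a smooth projective surface.

\begin{definition}
A divisor $C$ on $S$ is \emph{$n$-connected} if it is effective and non-zero, and
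$C_1\cdot C_2\geq n$ whenever $C=C_1+C_2$ with $C_1$ and $C_2$ effective and non-zero.
\end{definition}

The next lemma is our substitute for Kodaira vanishing.

\begin{lemma}[{cf.\ \cite{Ram}, \cite[Theorem 1.1]{Eno}}] \label{lemma:vanishing}
Let $M$ be a divisor on $S$ such that $h^0(M)>q(S)$ and every member of $|M|$ is
$1$-connected. Then $H^1(S,K_S+M)=0$.
\end{lemma}

\begin{proof}
Let $s\in H^0(S,M)$ be non-zero, with zero divisor $C$. We claim that $h^0(\mcO_C)=1$.
Choose a maximal divisor $B$ with $0<B\leq C$ and $h^0(\mcO_B)=1$; one exists, since
every prime component of $C$ has these properties. If $B\neq C$, then $B\cdot(C-B)>0$,
so $B\cdot\Gamma>0$ for some prime component $\Gamma$ of $C-B$. The first term of the
exact sequence
\[
0\to\mcO_\Gamma(-B)\to\mcO_{B+\Gamma}\to\mcO_B\to 0
\]
then has no non-zero sections. Thus $h^0(\mcO_{B+\Gamma})=1$, against the choice of
$B$. This proves the claim.

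By the claim and the sequence
$0\to\mcO_S(-M)\xrightarrow{\,s\,}\mcO_S\to\mcO_C\to 0$, multiplication by any non-zero
$s$ is injective on $H^1(S,-M)$. A non-zero class $\xi\in H^1(S,-M)$ would therefore
give an injective linear map
\[
H^0(S,M)\to H^1(S,\mcO_S),\qquad s\mapsto s\xi,
\]
which is impossible because $h^0(M)>q(S)$. Hence $H^1(S,-M)=0$, and Serre duality gives
the lemma.
\end{proof}

\begin{proposition}[{cf.\ \cite{Bom}}] \label{proposition:blowup}
Let $D$ be a divisor on $S$ such that $h^0(D)\geq q(S)+4$ and every member of $|D|$ is
$2$-connected. Let $\sigma\colon S'\to S$ be the blow-up of a point, with exceptional
curve $E$. Then
\[
H^1\big(S',\sigma^*(K_S+D)-E\big)=0.
\]
\end{proposition}

\begin{proof}
Put $M=\sigma^*D-2E$, so that $K_{S'}+M=\sigma^*(K_S+D)-E$. We verify the hypotheses of
Lemma \ref{lemma:vanishing}. Vanishing to order two at a point imposes at most three
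linear conditions, so $h^0(M)\geq h^0(D)-3>q(S)=q(S')$.

The members of $|M|$ are non-zero, as $M\cdot E=2$. Let $B_1+B_2\in|M|$ with both $B_i$
effective and non-zero. Write $B_i=\sigma^*C_i-a_iE$, where $C_i=\sigma_*B_i\geq 0$.
Then $C_1+C_2\in|D|$, $a_1+a_2=2$, and
\[
B_1\cdot B_2=C_1\cdot C_2-a_1a_2.
\]
If both $C_i$ are non-zero, then $C_1\cdot C_2\geq 2$ and $a_1a_2\leq 1$. If, say,
$C_1=0$, then $a_1<0<a_2$. In both cases $B_1\cdot B_2\geq 1$.
\end{proof}

\section{Base point freeness}

Let $X$, $m$, $A$ and $N$ be as in Theorem \ref{theorem:main}. With a view to
Section 4, we let $r$ be any multiple of $m$ with $r\geq 2$; the condition $r\geq 4$
enters only through Proposition \ref{proposition:count}. Let $\pi\colon Y\to X$ be the
minimal resolution. Abbreviate $K=K_Y$, $q=q(Y)$, $p_g=p_g(Y)$, and set
\begin{align*}
H&=\pi^*A, & P&=K+3H,\\
L&=r(K_X+3A)+N, & D&=(r-1)P+3H+\pi^*N.
\end{align*}
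Then
\begin{equation} \label{equation:D}
K+D=\pi^*L-r\Delta \qquad\text{and}\qquad D-K=(r-2)P+6H+\pi^*N.
\end{equation}
The effective exceptional divisor $r\Delta=\pi^*(rK_X)-rK$ has integer coefficients.
The divisor $H$ is nef, $H^2\geq 1$, and $H\cdot\Gamma\geq 1$ for every integral curve
$\Gamma$ which is not exceptional.

\begin{lemma}[{cf.\ \cite[Lemma 3.1]{Wit}}] \label{lemma:nef}
The divisors $P$, $D$, $D-K$ and $K_X+3A$ are nef.
\end{lemma}

\begin{proof}
Apply Theorem \ref{theorem:cone} to $Y$. As $H$ is nef, $P$ is non-negative on
$\NE(Y)_{K\geq 0}$. No $\Gamma_i$ is exceptional, because $K\cdot\Gamma_i<0$, and so
$P\cdot\Gamma_i\geq -3+3=0$. Thus $P$ is nef, and hence so are $D$ and $D-K$. Finally,
$\pi^*(K_X+3A)=P+\Delta$ is non-negative on the strict transform of every curve in $X$.
\end{proof}

We now show that $D$ satisfies the two hypotheses of
Proposition \ref{proposition:blowup}.

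\begin{lemma} \label{lemma:connected}
Every member of $|D|$ is $2$-connected.
\end{lemma}

\begin{proof}
We have $D^2\geq 9H^2>0$; in particular the members of $|D|$ are non-zero. Let
$C_1+C_2\in|D|$ with both $C_i$ effective and non-zero.

Suppose that one of them, say $C_1$, is supported on exceptional curves. Since $D-K$ is
nef,
\[
C_1\cdot C_2=D\cdot C_1-C_1^2\geq K\cdot C_1-C_1^2.
\]
The right-hand side is positive, as $K\cdot C_1\geq 0>C_1^2$, and it is even by the
adjunction formula. So it is at least $2$.

Otherwise, $d_i=D\cdot C_i\geq 3H\cdot C_i\geq 3$ for $i=1,2$. We may assume
$d_1\leq d_2$, so that $D^2=d_1+d_2\geq 2d_1$. The Hodge index theorem gives
$C_1^2\leq d_1^2/D^2\leq d_1/2$. Hence the integer $C_1\cdot C_2=d_1-C_1^2$ is at least
$d_1/2>1$.
\end{proof}

To count the sections of $D$, we need a crude form of Noether's inequality. The
argument is the classical one.

\begin{lemma} \label{lemma:genus}
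We have $p_g\leq P^2+2$.
\end{lemma}

\begin{proof}
We may assume $p_g\geq 2$. Write $|K|=|G|+F$, where $F$ is the fixed part; then $G$ is
nef. Let $\Sigma\subseteq\mbP^{p_g-1}$ be the closure of the image of the rational map
given by $|G|$. It is integral and lies in no hyperplane, so its degree exceeds its
codimension:
\[
p_g\leq\deg\Sigma+\dim\Sigma.
\]
If $\Sigma$ is a surface, two general members of $|G|$ have no common component and
meet in at least $\deg\Sigma$ points, so $\deg\Sigma\leq G^2$. If $\Sigma$ is a curve,
a general hyperplane meets it in $\deg\Sigma$ distinct points. The fibre over each of
them contains a non-exceptional curve, since there are only finitely many exceptional
ones. Thus $\deg\Sigma\leq G\cdot H$. In both cases
\[
\deg\Sigma\leq G\cdot(G+3H)\leq G\cdot P\leq P^2,
\]
because $P\sim G+F+3H$ with $F$ effective and $G$, $H$, $P$ nef.
\end{proof}

\begin{proposition} \label{proposition:count}
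If $r\geq 4$, then $h^0(D)\geq q+4$.
\end{proposition}

\begin{proof}
By \eqref{equation:D} we have $(K-D)\cdot H<0$, so $h^2(D)=h^0(K-D)=0$. Riemann--Roch
and then \eqref{equation:noether} give, for any $r\geq 2$,
\begin{equation} \label{equation:count}
\begin{aligned}
4\big(h^0(D)-q\big)&\geq 2D\cdot(D-K)+4-8q+4p_g\\
&\geq 2D\cdot(D-K)+K^2-8p_g-6\\
&=D^2+(D-K)^2-8p_g-6.
\end{aligned}
\end{equation}
Since $P$, $H$ and $\pi^*N$ are nef and $r\geq 4$,
\[
D^2+(D-K)^2\geq(3P+3H)^2+(2P+6H)^2\geq 13P^2+45.
\]
By Lemma \ref{lemma:genus}, $8p_g+6\leq 8P^2+22$. Therefore
$4(h^0(D)-q)\geq 5P^2+23>16$.
\end{proof}

It remains to return to $X$.

\begin{proposition} \label{proposition:descent}
If $r\geq 4$, then $H^1(X,\mfm_x\otimes\mcO_X(L))=0$ for every point $x\in X$. In
particular, $L$ is base point free.
\end{proposition}

\begin{proof}
Let $\sigma\colon Y'\to Y$ be the blow-up of any point of $\pi^{-1}(x)$, with
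exceptional curve $E$. Put $f=\pi\circ\sigma$ and $T=\sigma^*(r\Delta)+E$. By
\eqref{equation:D}, $f^*L-T=\sigma^*(K+D)-E$. Lemma \ref{lemma:connected} and
Proposition \ref{proposition:count} allow us to apply
Proposition \ref{proposition:blowup}, which gives
\[
H^1(Y',f^*L-T)=0.
\]

Since $T$ is effective and $X$ is normal, $\mcI=f_*\mcO_{Y'}(-T)$ is an ideal sheaf in
$\mcO_X$. It is contained in $\mfm_x$, because $T\geq E$ and $f(E)=\{x\}$. It equals
$\mcO_X$ outside the finite set $f(\Supp T)$. By the projection formula and the Leray
spectral sequence, $H^1(X,\mcI\otimes\mcO_X(L))$ injects into $H^1(Y',f^*L-T)$, so it
vanishes. As $\mfm_x/\mcI$ has finite support, the map
\[
H^1(X,\mcI\otimes\mcO_X(L))\to H^1(X,\mfm_x\otimes\mcO_X(L))
\]
is surjective, so its target vanishes too. It follows that $H^0(X,L)$ surjects onto the
fibre of $\mcO_X(L)$ at $x$.
\end{proof}

\subsection{Very ampleness}

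The vanishing just proved is what Mumford regularity requires.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The first assertion is contained in Proposition \ref{proposition:descent}. For the
second, put
\[
B=r(K_X+3A)+A \qquad\text{and}\qquad N'=m(K_X+3A)+N.
\]
Both are Cartier. By Lemma \ref{lemma:nef}, $B$ is ample and $N'$ is nef, and $B$ is
base point free by the first assertion. We must show that $2B+N'$ is very ample.

Fix $x\in X$ and let $\mcF=\mfm_x\otimes\mcO_X(2B+N')$.
Proposition \ref{proposition:descent}, with $A+N'$ in place of $N$, gives
$H^1(X,\mcF(-B))=0$. Since $\mcO_X/\mfm_x$ has no higher cohomology, Serre duality on
the normal surface $X$ gives
\[
H^2(X,\mcF(-2B))\simeq H^2(X,N')\simeq H^0(X,K_X-N')^{\vee}.
\]
This is zero, because $N'-K_X=(m-1)(K_X+3A)+3A+N$ is ample. By
Theorem \ref{theorem:regularity}, $\mfm_x\otimes\mcO_X(2B+N')$ is globally generated.
As this holds for every $x$, the system $|2B+N'|$ is base point free and separates
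points and tangent vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:witaszek}]
Apply Theorem \ref{theorem:main} with $r=4m$. Taking $N=2mA$ in the first assertion
shows that $4mK_X+14mA$ is base point free. In the second assertion take
$N=4m(K_X+3A)+(6m-2)A$, which is Cartier, and nef by Lemma \ref{lemma:nef}. We find
that
\[
9m(K_X+3A)+2A+N=13mK_X+45mA
\]
is very ample.
\end{proof}

\section{Generalizations of the main theorem}

When the minimal resolution is not of general type, the bound on $p_g$ improves and a
smaller $r$ suffices.

\begin{theorem} \label{theorem:special}
If the minimal resolution of $X$ is not of general type, then both conclusions of
Theorem \ref{theorem:main} hold for every multiple $r\geq 2$ of $m$.
\end{theorem}

\begin{proof}
Section 3 used $r\geq 4$ only to obtain $h^0(D)\geq q+4$. By \eqref{equation:count}, it
is therefore enough to prove that $D^2+(D-K)^2\geq 8p_g+22$. For $r\geq 2$ and any nef
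$N$ we have
\[
D^2+(D-K)^2\geq(P+3H)^2+(6H)^2\geq P^2+6P\cdot H+45,
\]
which settles the case $p_g\leq 1$.

Let $p_g\geq 2$. Since $Y$ is not of general type, the variety $\Sigma$ in the proof of
Lemma \ref{lemma:genus} is a curve, and that proof gives
$p_g\leq G\cdot H+1\leq P\cdot H+1$. Moreover, $|K|$ is non-empty, so
$P^2=P\cdot K+3P\cdot H\geq 3P\cdot H$. Hence
\[
D^2+(D-K)^2\geq 9P\cdot H+45\geq 8p_g+37. \qedhere
\]
\end{proof}

\begin{remark}
With $r=2m$, Theorem \ref{theorem:special} says that $2mK_X+6mA+N$ is base point free
and $5mK_X+(15m+2)A+N$ is very ample. Every divisor listed in \cite[Theorem 4.1]{Wit}
arises by adding non-negative multiples of $A$ and $m(K_X+3A)$ to one of these or, for
surfaces of general type, to the corresponding divisor of Theorem \ref{theorem:main}
with $r=4m$. Thus that theorem follows as well, without its assumptions of $F$-purity
and $\mbQ$-factoriality, and with no separate treatment of quasi-elliptic surfaces or
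of characteristics $2$ and $3$.
\end{remark}

\end{document}
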